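\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\dv}{\operatorname{div}^2}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{\Large\bf Global Existence and Optimal Decay at Low Regularity\\ for the Quasi-linear Dissipative Plate Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Cauchy problem for the quasi-linear plate equation with rotational inertia and friction, whose decay is of regularity-loss type. In every dimension $n\ge1$ we prove global existence for small data in $H^{s+1}\times H^s$ with $s>\frac n2+4$, without any $L^1$ assumption. For $n\ge2$ dispersion lowers this exponent further. If the linear part is isotropic, $s>\frac{n+5}2$ suffices for small integrable data when $n\ge3$, and without integrability when $n\ge5$. The solutions decay at the linear rates, with the linear loss of derivatives. The exponent $\frac{n+5}2$ is optimal for the space-time estimate on which the proof rests. In one dimension, arbitrarily small data can fail to have a global solution when $s<\frac72$.
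\end{abstract}

\section{Introduction}

We consider in $\R^n$, $n\ge1$, the problem
\begin{equation}\label{eq}
u_{tt}-\Delta u_{tt}+\sum_{i,j=1}^n b^{ij}(\p_x^2u)_{x_ix_j}+u_t=0,\qquad (u,u_t)|_{t=0}=(u_0,u_1).
\end{equation}
It describes a thin plate with rotational inertia and friction. The map $b=(b^{ij})$ sends the space $\mathcal S_n$ of real symmetric matrices to itself and is normalized by $b(O)=0$. We impose the structural conditions of Liu and Kawashima \cite{LK1}.
\begin{enumerate}
\item[{[A1]}] $b$ is the gradient of a smooth function $\phi$ on $\mathcal S_n$, with $\phi(O)=0$.
\item[{[A2]}] $P(\xi):=\sum \frac{\p b^{ij}}{\p V_{\alpha\beta}}(O)\,\xi_i\xi_j\xi_\alpha\xi_\beta>0$ for $\xi\neq0$.
\end{enumerate}
The linearized equation has the characteristic roots
\begin{equation}\label{roots}
\lambda_\pm(\xi)=\frac{-1\pm\sqrt{1-4P(\xi)(1+|\xi|^2)}}{2(1+|\xi|^2)}.
\end{equation}
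A wave of large frequency $\lambda$ is thus damped only after a time of order $\lambda^2$, and each factor $t^{-1/2}$ of decay costs one derivative.

The linear and semi-linear problems were treated by da Luz and Char\~ao \cite{CL} and by Sugitani and Kawashima \cite{SK}. For \eqref{eq} with $n\ge2$, Liu and Kawashima \cite{LK1} proved global existence and optimal decay for data small in $(H^{s+1}\cap L^1)\times(H^s\cap L^1)$. They require
$$s\ge8\ \ (n=2),\qquad s\ge6\ \ (n=3),\qquad s\ge3[\tfrac n4]+5\ \ (n\ge4),$$
and they note that this condition may be technical. Their sequel \cite{LK2} covers all $n\ge1$ for small and sufficiently regular data, by an energy method with a negative time weight; we have not been able to consult its exact index. These are the closest results known to us. Related work includes linear profiles at low regularity \cite{FIM}, dispersive--dissipative linear estimates \cite{DEL}, nonlinear thermoelastic plates \cite{RU}, and minimal regularity for the Timoshenko system \cite{XMK}.

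Methods based on $L^2$ decay and Sobolev embedding meet a natural limit at $s=\frac n2+4$. Indeed, bounding $\p_x^3u$ needs $s>\frac n2+2$, and the rate $t^{-1}$ costs two more derivatives. Our purpose is to remove the $L^1$ condition, to reach this limit for $n=1$, and to pass it for every $n\ge2$.

The proof has two parts. First, we estimate $u_t$ instead of $u$, using powers of the time-dependent elliptic operator. This requires only $\p_x^2u_t\in L^1_tL^\infty_x$. The quantity $\p_x^3u$, which decays too slowly in low dimensions, never appears. Second, we prove this integrability by Strichartz estimates. At time $t$ the coefficients consist mainly of a diffusive part of wavelength $t^{1/4}$ and an oscillating part of frequency at least $t^{1/2}$. We control the first by local smoothing, and the second by the Strichartz estimate itself.

The individual tools are known. Differentiation in time followed by elliptic regularity is classical \cite{DH}, and our operator $T_a$ is a variant of Bony's paraproduct \cite{Bo}. Strichartz estimates on frequency-dependent time intervals come from \cite{BC,Ta,KT}. The local smoothing argument is that of \cite{KPV}, and the blow-up proof adapts Lax's method \cite{La}.

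Section 2 states the results. Section 3 develops the energy method, Section 4 the decay estimates, and Section 5 the dispersive estimates. Section 6 proves the main theorem. Sections 7 and 8 treat the asymptotic profile and the lower bounds for $s$.

\medskip\noindent{\bf Notation.} We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and product, $\Lambda=(1-\Delta)^{1/2}$, and $\dv V=\sum\p_i\p_jV_{ij}$. Fix a smooth radial $\varphi$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Put
$$S_j=\varphi(2^{-j}D),\quad \Delta_j=S_j-S_{j-1}\ \ (j\in\mathbb Z),\quad Q=1-S_0,\quad f^\flat=S_0f,\quad f^\sharp=Qf.$$
We denote by $\Pi$ the sharp Fourier cutoff to $|\xi|\le16$. Finally,
$$w=\p_x^2u,\qquad g(V)=b(V)-b'(O)V,\qquad \rho_p=n\big(\tfrac1p-\tfrac12\big).$$

\section{Main theorems}

Let $\omega(\xi)=\sqrt{P(\xi)}/|\xi|$. We set $\kappa=0$ if $n=1$. For $n\ge2$ we set $\kappa=\frac14$, $\frac12$ or $1$ according as the minimal rank of the Hessian of $\omega$ on $\xi\ne0$ is $0$, $1$ or at least $2$. In the isotropic case $P=|\xi|^4$ this rank is $n-1$. For $1\le q\le2$ define
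\begin{gather*}
s_*(n,q)=\frac n2+4-\kappa\min\Big\{\frac32,\ \frac14+\frac n{2q}\Big\},\\
E_q=\|u_0\|_{H^{s+1}}+\|u_1\|_{H^s}+\|(u_0,u_1)\|_{L^q}.
\end{gather*}
The choice $q=2$ imposes no additional integrability.

\begin{thm}[Global existence and optimal decay]\label{main}
Assume {\rm[A1]} and {\rm[A2]}. Let $n\ge1$ and $1\le q\le2$, let $s>s_*(n,q)$ be real, and put $\ell=\max\{3,s-\frac32\}$. There is $\delta_0>0$ such that, if $E_q\le\delta_0$, then \eqref{eq} has a unique solution
$$u\in C^0([0,\infty);H^{s+1})\cap C^1([0,\infty);H^s),$$
and
\begin{equation}\label{L1}
\int_0^\infty\|\p_x^2u_t\|_{L^\infty}dt\le CE_q.
\end{equation}
Moreover, let $1\le p\le q$ and let $E_p$ be finite, not necessarily small. Then
\begin{equation}\label{decay}
\|\p_x^k\p_t^iu(t)\|_{H^{s+1-i-k-l}}\le CE_p(1+t)^{-\min\{\frac{k+\rho_p}4+i,\ \frac l2\}}
\end{equation}
for $i\in\{0,1\}$, integers $k\ge0$, and real $l\in[0,\ell]$ with $k+l\le s+1-i$.
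\end{thm}

\noindent{\bf Remark.} The conditions on $s$ compare as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|ccccc}
$n$&1&2&3&4&$\ge5$\\\hline
\cite{LK1}, small in $L^1$: $s\ge$&--&8&6&8&$3[\frac n4]+5$\\
any $P$, $q=2$: $s>$&$\frac92$&$\frac{77}{16}$&$\frac{21}4$&$\frac{91}{16}$&$\frac n2+\frac{29}8$\\
$P=|\xi|^4$, $q=2$: $s>$&$\frac92$&$\frac{37}8$&$\frac92$&$\frac{19}4$&$\frac{n+5}2$\\
$P=|\xi|^4$, $q=1$: $s>$&$\frac92$&$\frac{35}8$&$4$&$\frac92$&$\frac{n+5}2$
\end{tabular}
\end{center}
With $p=1$ and $l=\frac{n+2k}4+2i$, estimate \eqref{decay} gives the rate $t^{-\frac n8-\frac k4-i}$. It covers every $k$ allowed in \cite[Theorem 2.1]{LK1}, in a norm stronger by at least one derivative. Both exponents in \eqref{decay} are those of the linear problem.

\medskip
We obtain the solution as a limit of Friedrichs approximations. Let $J$ be the sharp Fourier cutoff to $|\xi|\le R$, where $R\ge16$, and consider
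\begin{equation}\label{tr}
\Lambda^2u_{tt}+u_t+P(D)u+J\dv g(w)=0,\qquad (u,u_t)|_{t=0}=(Ju_0,Ju_1).
\end{equation}
This is an ordinary differential equation in $JL^2$ with a smooth right-hand side. Since $s_*\ge\max\{4,\frac{n+5}2\}$, the numbers
$$\sigma=s-1,\qquad r_0=\sigma-\ell,\qquad h_p=2\ell+2-\rho_p$$
satisfy $\sigma>\frac{n+3}2$, $0<r_0\le\frac12$ and $h_p>4+\frac n2$. We use the norms
\begin{align*}
X_r(t)&=\|u^\sharp\|_{H^{r+2}}+\|u_t^\sharp\|_{H^{r+1}}+\|u_{tt}^\sharp\|_{H^r},\\
Y_p(T)&=\sup_{t\le T}\Big\{X_\sigma+(1+t)^{\frac\ell2}X_{r_0}+\sum_{i=0,1}\ \sum_{h\in\{4i,h_p\}}(1+t)^{\frac{h+\rho_p}4}\big\||D|^{h-4i}\Pi\p_t^iu\big\|\Big\},\\
Z(T)&=\sup_{t\le T}\big\{(1+t)^{\frac12}\|w\|+(1+t)^{\frac35}\|w\|_{L^\infty}\big\}+\int_0^T\|w_t\|_{L^\infty}dt.
\end{align*}

\begin{prop}[A priori estimates]\label{AP}
Let $s>s_*(n,q)$ and let $u$ solve \eqref{tr} on $[0,T]$. There are $\delta_1>0$ and $C$, independent of $R$ and $T$, with the following properties.
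\begin{enumerate}
\item[\rm(i)] If $Z(T)\le\delta_1$, then $Y_p(T)\le CE_p$ for every $p\in[1,2]$.
\item[\rm(ii)] If $Z(T)+Y_q(T)\le\delta_1$, then $Z(T)\le CY_q(T)$.
\end{enumerate}
\end{prop}

The profile found in \cite{LK1} persists at the lower regularity.

\begin{thm}[Asymptotic profile]\label{profile}
In Theorem \ref{main}, suppose also that $\tilde E:=E_1+\||x|(u_0,u_1)\|_{L^1}$ is finite. Put $M=\int(u_0+u_1)dx$ and $G_0(t)=\mathcal F^{-1}[e^{-P(\xi)t}]$. Then, for the same $i,k,l$,
$$\|\p_x^k\p_t^i\{u(t)-MG_0(t+1)\}\|_{H^{s+1-i-k-l}}\le C\tilde E(1+t)^{-\min\{\frac n8+\frac{k+1}4+i,\ \frac l2\}}.$$
\end{thm}

Our last theorem limits how far $s$ can be lowered.

\begin{thm}[Lower bounds for $s$]\label{lower}
{\rm(i)} Let $b(V)=(\operatorname{tr}V)I$, so that \eqref{eq} is linear and isotropic. If $0\le s<\frac{n+5}2$ and $\rho_q<\frac{n+7}4$, then \eqref{L1} holds for no constant $C$.

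{\rm(ii)} Let $n=1$, $b'(0)>0$, $b''(0)\ne0$ and $\frac52<s<\frac72$. There are data in $C_0^\infty$, with $E_1$ arbitrarily small, for which \eqref{eq} has no solution in $C^0([0,\infty);H^{s+1})\cap C^1([0,\infty);H^s)$.
\end{thm}

\noindent{\bf Remark.} By (i), the isotropic exponent in Theorem \ref{main} is optimal, apart from the endpoint, for $q=1$, $3\le n\le6$ and for $q=2$, $n\ge5$. This optimality concerns \eqref{L1}. We do not know whether global existence itself fails below $\frac{n+5}2$ in these cases. For $n=1$ the range $\frac72\le s\le\frac92$ remains open.

\section{Energy method for the time derivative}

In Sections 3--5, $u$ solves \eqref{tr} on $[0,T]$ and $Z=Z(T)\le\delta_1$, with $\delta_1$ small. We write $Y=Y_p(T)$, $\rho=\rho_p$, $a=g'(w)$ and $\beta(t)=\|w_t\|_{L^\infty}$. By [A1], $a(x,t)$ is a symmetric linear map of $\mathcal S_n$. Also $|a|\le C|w|$ and $|a_t|\le C\beta$. Put
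$$\mu_{h,r}(x)=x^h(1+x^2)^{\frac{r-h}2},\qquad \|f\|_{h,r}=\|\mu_{h,r}(|D|)f\|,\qquad |f|_r=\|f\|_{2\ell,r}.$$
For $r_0\le r\le\sigma$ and real $k,h\ge0$, interpolation gives
\begin{align}
X_r+|w|_r&\le CY(1+t)^{-\frac{\sigma-r}2},\label{Ya}\\
\||D|^k\Pi\p_t^iu\|&\le CY(1+t)^{-\min\{\frac{k+\rho}4+i,\ \frac{\ell+1}2\}},\qquad i=0,1,\label{Yb}\\
\|w\|_{h,r}&\le CY(1+t)^{-\min\{\frac{h+2+\rho}4,\ \frac{\sigma-r}2\}}.\label{Yc}
\end{align}
In particular $\|w\|\le CY(1+t)^{-(2+\rho)/4}$.

We call a positive function $\mu$ on $(0,\infty)$ \emph{admissible} if, for some $\epsilon>0$ and some integer $N$,
$$c(y/x)^\epsilon\le\mu(y)/\mu(x)\le C(y/x)^{N-1}\qquad(x\le y).$$
The weights $\mu_{h,r}$ with $h,r>0$ are admissible. Define
$$T_af=\sum_{|j-k|\le2}\Delta_j(a\,\Delta_kf).$$
This operator is symmetric on $L^2$. By almost orthogonality, its norm on each $H^r$ is at most $C_r\|a\|_{L^\infty}$.

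\begin{lem}\label{prod}
Let $\mu$ be admissible, let $f,v\in L^2\cap L^\infty$, and assume $\|v\|_{L^\infty}\le1$. If $F$ is smooth and $F(V)=O(|V|^\nu)$ at $O$, with $\nu=1$ or $2$, then
\begin{align}
\|\mu(|D|)F(v)\|&\le C\|v\|_{L^\infty}^{\nu-1}\|\mu(|D|)v\|,\label{moser}\\
\|\mu(|D|)(a-T_a)f\|&\le C\|f\|_{L^\infty}\|\mu(|D|)a\|.\label{rem}
\end{align}
\end{lem}

\begin{proof}
The chain rule and the Gagliardo--Nirenberg inequality give
$$\|\p_x^NF(S_jv)\|\le C\|v\|_{L^\infty}^{\nu-1}\|\p_x^NS_jv\|.$$
Hence
\begin{align*}
\|\Delta_jF(v)\|&\le C\|F(v)-F(S_jv)\|+C2^{-jN}\|\p_x^NF(S_jv)\|\\
&\le C\|v\|_{L^\infty}^{\nu-1}\|\min\{1,2^{-j}|D|\}^Nv\|.
\end{align*}
Since $\sum_j\mu(2^j)^2\min\{1,2^{-j}x\}^{2N}\le C\mu(x)^2$, this proves \eqref{moser}.

Next, $(a-T_a)f=\sum_jR_j$, where
$$R_j=\Delta_j(aS_{j-3}f)+\sum_{k\ge j+3}\Delta_j(a\Delta_kf).$$
Let $a_k$ be the part of $a$ with $2^{k-2}\le|\xi|\le2^{k+2}$. By the Fourier supports, $a$ may be replaced by $a_j$ in the first term and by $a_k$ in the sum. Therefore
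$$\mu(2^j)\|R_j\|\le C\|f\|_{L^\infty}\sum_{k\ge j}2^{-\epsilon(k-j)}\mu(2^k)\|a_k\|.$$
Young's inequality for sequences gives \eqref{rem}.
\end{proof}

On $JL^2$ we introduce the symmetric operators
$$L_0=\Lambda^{-2}\big(P(D)+\mathbf 1_{|D|<1}\big),\qquad L(t)=L_0+\Lambda^{-1}J\dv T_a\,\p_x^2\Lambda^{-1}.$$
The symbol of $L_0$ is comparable to $1+|\xi|^2$. Let $U(t,t')$ be the evolution operator for $(z,z_t)$ of
\begin{equation}\label{lin}
z_{tt}+\Lambda^{-2}z_t+L(t)z=0,
\end{equation}
and put $\cH^r=H^r\times H^{r-1}$.

\begin{lem}\label{propag}
For real $r,l\in[0,s]$ and $t'\le t$,
$$\|U(t,t')\|_{\cH^{r+l}\to\cH^r}\le C(1+t-t')^{-l/2}.$$
\end{lem}

\begin{proof}
All indices below stay in a bounded set. As maps $H^{r+2}\to H^r$, the operators $L-L_0$ and $\p_tL$ have norms $O(\delta_1)$ and $O(\beta)$. The Neumann series and the product rule give, for integers $k$ of either sign,
$$\|L^k-L_0^k\|_{H^{r+2k}\to H^r}\le C\delta_1,\qquad \|\p_t(L^k)\|_{H^{r+2k}\to H^r}\le C\beta.$$
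Let $r$ be an integer and $\mathbf z=(z,z_t)$. Then $\cE=\langle L^{r-1}z_t,z_t\rangle+\langle L^rz,z\rangle$ is comparable to $\|\mathbf z\|_{\cH^r}^2$, and \eqref{lin} yields
$$\cE'\le-2\langle L^{r-1}z_t,\Lambda^{-2}z_t\rangle+C\beta\cE\le-c\|z_t\|_{H^{r-2}}^2+C\beta\cE.$$
We also have
\begin{align*}
\frac d{dt}\langle\Lambda^{2r-4}z,z_t\rangle&=\|z_t\|_{H^{r-2}}^2-\langle\Lambda^{2r-4}z,Lz+\Lambda^{-2}z_t\rangle\\
&\le C\|z_t\|_{H^{r-2}}^2-c\|z\|_{H^{r-1}}^2.
\end{align*}
Add a small multiple of the second inequality to the first. Since $\int\beta\,dt\le1$, Gronwall's inequality gives
$$\|\mathbf z(t)\|_{\cH^r}^2+\int_{t'}^t\|\mathbf z\|_{\cH^{r-1}}^2\le C\|\mathbf z(t')\|_{\cH^r}^2.$$
The same bound at level $r-1$ shows that $\|\mathbf z(t)\|_{\cH^{r-1}}^2$ is at most a constant times the integrand. Thus
$$(1+t-t')\|\mathbf z(t)\|_{\cH^{r-1}}^2\le C\|\mathbf z(t')\|_{\cH^r}^2.$$
Dividing $[t',t]$ into $l$ equal parts, we obtain the claim for integers $r,l$. Interpolation for $U(t,t')J$, first in $r$ and then in $l$, gives the general case.
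\end{proof}

\begin{prop}\label{high}
For $r\in\{r_0,\sigma\}$ we have $X_r(t)\le C(E_p+ZY)(1+t)^{-\frac{\sigma-r}2}$.
\end{prop}

\begin{proof}
Differentiate \eqref{tr} in $t$ and apply $\Lambda^{-1}Q$. The function $z=\Lambda u_t^\sharp$ has no frequencies in $|\xi|<1$, so it solves \eqref{lin} with the right-hand side
$$f=\Lambda^{-1}J\dv\big\{[T_a,Q]w_t-Q(a-T_a)w_t\big\}.$$
We have $Q\Delta_j=0$ for $j\le-1$ and $Q\Delta_j=\Delta_j$ for $j\ge2$. Hence only the terms with $-2\le j,k\le3$ contribute to $[T_a,Q]$. They involve only frequencies in $\frac18\le|\xi|\le16$, where $u_t$ is $O(Y(1+t)^{-(\ell+1)/2})$ in $L^2$ by \eqref{Yb}. Lemma \ref{prod} therefore gives
\begin{equation}\label{f}
\|f\|_{H^{r-1}}\le C\beta|w|_r+CZY(1+t)^{-\frac35-\frac{\ell+1}2}.
\end{equation}
By \eqref{Ya},
$$\int_0^T(1+t)^{\frac{\sigma-r}2}\|f\|_{H^{r-1}}dt\le CZY\qquad(r=r_0,\sigma).$$
The equation at $t=0$ and \eqref{moser} show that $\|\mathbf z(0)\|_{\cH^\sigma}\le CE_p$.

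Now apply Duhamel's formula. Use Lemma \ref{propag} with $l=\sigma-r$ for the initial data and for $t'\le t/2$, and with $l=0$ for $t'\ge t/2$. This gives
$$\|\mathbf z(t)\|_{\cH^r}\le C(E_p+ZY)(1+t)^{-\frac{\sigma-r}2},$$
which controls $u_t^\sharp$ and $u_{tt}^\sharp$. Finally, solving \eqref{tr} for $P(D)u$ and using \eqref{moser}, we get
\begin{equation}\label{ell}
\|u^\sharp\|_{H^{r+2}}\le C\|\mathbf z\|_{\cH^r}+C\|w\|_{L^\infty}|w|_r.
\end{equation}
With \eqref{Ya}, this completes the proof.
\end{proof}

\section{Optimal decay estimates}

Let $\bar u$ solve the linearized problem with data $(u_0,u_1)$. Let $G(t)$ be the Fourier multiplier which solves it for data $(0,u_1)$. Near $\xi=0$, formula \eqref{roots} gives
\begin{equation}\label{exp}
\lambda_+=-P(\xi)+O(|\xi|^8),\qquad \lambda_-=-1+O(|\xi|^2).
\end{equation}
On the rest of the ball $|\xi|\le16$, both roots have real part at most $-c$. Hence on this ball, for $i=0,1$,
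\begin{equation}\label{K}
|\p_t^i\hat G|\le K_i,\qquad |\p_t^i\hat{\bar u}|\le K_i(|\hat u_0|+|\hat u_1|),\qquad K_i:=C|\xi|^{4i}e^{-c|\xi|^4t}+Ce^{-ct}.
\end{equation}
The H\"older and Hausdorff--Young inequalities imply
\begin{equation}\label{lowlin}
\||D|^k\Pi\p_t^i\bar u(t)\|\le CE_p(1+t)^{-\frac{k+\rho}4-i}.
\end{equation}

\begin{prop}\label{low}
For $i=0,1$ and real $k\ge0$,
\begin{equation}\label{lownl}
\||D|^k\Pi\p_t^i(u-\bar u)(t)\|\le CZY(1+t)^{-\frac12-\min\{\frac{k+\rho}4+i,\ \frac\ell2\}}.
\end{equation}
\end{prop}

\begin{proof}
Put $h=k+4i$. Since $\Pi J=\Pi$,
$$\Pi\p_t^i(u-\bar u)=-\int_0^t\Pi\,\p_t^iG(t-t')\Lambda^{-2}\dv g(w(t'))\,dt'.$$
On $[0,t/2]$ we use
$$\|g(w)\|_{L^1}\le C\|w\|^2\le CZY(1+t')^{-1-\rho/4}.$$
By \eqref{K}, this part is at most
$$CZY(1+t)^{-\frac{h+2}4-\frac n8}\int_0^{t/2}(1+t')^{-1-\frac\rho4}dt'\le CZY(1+t)^{-\frac{h+2+\rho}4},$$
uniformly for $0\le\rho\le n/2$.

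On $[t/2,t]$, suppose first that $h>2$. Then $|\xi|^{k+2}K_i(t)\le C(1+t)^{-1}|\xi|^{h-2}$ on the ball. By \eqref{moser} and \eqref{Yc},
$$\||D|^{h-2}\Pi g(w)\|\le C\|w\|_{L^\infty}\|w\|_{h-2,r_0}\le CZY(1+t')^{-\frac35-\min\{\frac{h+\rho}4,\frac\ell2\}}.$$
The time integral adds a factor $\log(2+t)$, which is harmless because $\frac35>\frac12$.

If $h\le2$, then $i=0$. We use instead $|\xi|^{k+2}K_0(t)\le C(1+t)^{-(h+2)/4}$ and $\|g(w)\|\le CZY(1+t')^{-3/5-(2+\rho)/4}$. These give the same bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{AP} {\rm(i)}]
Combine Proposition \ref{high} with \eqref{lowlin} and \eqref{lownl}, taken at $k+4i\in\{4i,h_p\}$. Since $\frac{h_p+\rho}4=\frac{\ell+1}2$, we obtain $Y\le CE_p+CZY$. The constant is uniform in $p$, because $h_p$ stays in a compact subset of $(4,\infty)$. The last term is absorbed when $\delta_1$ is small.
\end{proof}

\section{Dispersive estimates}

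In this section $p=q$. Suppose for the moment that $n\ge2$. Because $s>s_*$ is a strict inequality, we may decrease $\kappa$ slightly and assume $\kappa<1$. For the same reason we may fix $m,\eta\in(0,1)$ with
\begin{equation}\label{m}
m>\frac54-\frac n{2q},\qquad \eta\le s-\frac n2-4+\kappa\Big(\frac32-m\Big).
\end{equation}
Let $\Omega(\xi)=\sqrt{P(\xi)/(1+|\xi|^2)}$. For a function $V$ on $I\times\R^n$ put
$$\|V\|_*=\max_{1\le i\le n}\Big\|\sup_{t\in I,\,x'}|V|\Big\|_{L^2(dx_i)},$$
where $x'$ denotes the variables other than $x_i$.

\begin{lem}\label{disp}
Let $n\ge2$. There is $j_1\ge5$ with the following property. If $\lambda=2^j$ with $j\ge j_1$, if $\hat f$ is supported in $\lambda/2\le|\xi|\le2\lambda$, and if $I$ is a bounded interval, then
\begin{align}
\|e^{\pm\ii t\Omega(D)}f\|_{L^1(I;L^\infty)}&\le C\lambda^{\frac n2}|I|(\lambda|I|)^{-\frac\kappa2}\|f\|,\label{str}\\
\|Ve^{\pm\ii t\Omega(D)}f\|_{L^1(I;L^2)}&\le C|I|^{\frac12}\|V\|_*\|f\|.\label{ls}
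\end{align}
\end{lem}

\begin{proof}
We use two standard facts \cite[Chapter VIII]{St} about $\int e^{\ii(x\cdot\xi+t\Phi(\xi))}\psi(\xi)d\xi$, where $\psi$ is a cutoff supported near a point $\xi_0$.
\begin{itemize}
\item If the Hessian of $\Phi$ at $\xi_0$ has rank at least $\nu$, the integral is $O(|t|^{-\nu/2})$.
\item If some directional derivative of order $\nu\ge2$ is nonzero at $\xi_0$, the integral is $O(|t|^{-1/\nu})$.
\end{itemize}
Both bounds are uniform in $x$ and under $C^\infty$-small perturbations of $\Phi$.

For $\Phi=\omega$ the second fact always applies with some $\nu\le4$. To see this, take a unit vector $e\perp\xi_0$ and suppose that $\omega(\xi_0+ye)=c_0+c_1y+O(y^5)$. Then
$$P(\xi_0+ye)-(c_0+c_1y)^2|\xi_0+ye|^2$$
is a polynomial of degree at most four which is $O(y^5)$, so it vanishes identically. Since $P>0$ on this line, $c_1=0$. The coefficient of $y^4$ then gives $P(e)=0$, contrary to [A2].

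As $\lambda\to\infty$, $\Omega(\lambda\xi)/\lambda$ tends to $\omega(\xi)$ in $C^\infty$ on annuli. By a partition of unity and scaling, the kernel of $e^{\pm\ii t\Omega(D)}$, smoothly localized to $|\xi|\sim\lambda$, is at most $C\lambda^n(\lambda|t|)^{-\kappa}$ for large $\lambda$. Its integral over $|t|\le|I|$ is at most $C\lambda^n|I|(\lambda|I|)^{-\kappa}$. By Young's inequality and the $TT^*$ argument, the square root of this number bounds the operator from $L^2$ to $L^2(I;L^\infty)$. The Cauchy--Schwarz inequality in $t$ gives \eqref{str}.

For $|\xi|\ge1$ we have $\xi\cdot\nabla\Omega\ge\Omega\ge c|\xi|$. Splitting $\hat f$ into $n$ pieces, we may assume that $|\p_{\xi_1}\Omega|\ge c$ on its support. For fixed $\xi'$, the map $\xi_1\mapsto\Omega(\xi)$ is at most four-to-one, because each level set solves a quartic equation. Changing variables from $\xi_1$ to $\Omega$ and applying Plancherel's theorem in $(t,x')$, we get
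$$\sup_{x_1}\|e^{\pm\ii t\Omega(D)}f\|_{L^2(dt\,dx')}\le C\|f\|.$$
H\"older's inequality gives \eqref{ls}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{AP} {\rm(ii)}]
We may assume $Y>0$.

\smallskip\noindent\emph{Step 1: pointwise bounds.}
Let $r_1=\frac n2+\epsilon$. By the Cauchy--Schwarz inequality and \eqref{Yc},
$$\|w\|_{L^\infty}\le C\|w\|_{\frac n2-\epsilon,r_1}\le CY(1+t)^{-d},\qquad d=\min\Big\{\frac n8+\frac{2-\epsilon}4,\ \frac{\sigma-r_1}2\Big\}.$$
Since $\sigma-\frac n2>\frac32$, we can fix $\epsilon>0$ so that $d\ge\frac35$ and, if $n\ge2$, also $d+\frac{\sigma-r_1}2\ge\frac32$. Together with the bound for $\|w\|$, this controls the supremum in $Z$ by $CY$. For $n\ge2$, \eqref{moser} gives
\begin{equation}\label{g}
\sum_{j\ge0}2^{\frac{jn}2}\|\Delta_jg(w)\|\le C\|w\|_{L^\infty}|w|_{r_1}\le CY^2(1+t)^{-\frac32}.
\end{equation}
Since $\ell\ge3$, \eqref{Ya} and \eqref{Yb} give, for each fixed $j$,
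\begin{equation}\label{bdd}
\|S_jw_t\|_{L^\infty}+\|S_jw^\sharp\|_{L^\infty}\le C_jY(1+t)^{-\frac32}.
\end{equation}

It remains to bound $\int\beta\,dt$. If $n=1$, then $\sigma>\frac72$, and we choose $\frac32<r<\sigma-2$. Then $\|w_t^\sharp\|_{L^\infty}\le CX_r$ is integrable by \eqref{Ya}, and the proof is complete. From now on $n\ge2$. We fix $\tau\in\{1,2,4,\dots\}$ and work on $I=[\tau-1,2\tau-1]\cap[0,T]$.

\smallskip\noindent\emph{Step 2: the diffusive part.}
By \eqref{m}, there is $\alpha\in[0,\frac{n-1}2)$ with $\frac{\alpha+2+\rho}4\ge1-\frac m2$. If $\hat V$ is supported in $|\xi|\le2$, the Cauchy--Schwarz inequality in $\xi'$ gives
$$\|V\|_{L^2_{x_i}L^\infty_{x'}}\le C\||D|^\alpha V\|.$$
Using \eqref{Yb} and $\frac{\ell+1}2\ge2$, we obtain
\begin{equation}\label{flat}
\|w^\flat\|_*\le C\||D|^\alpha w^\flat(\tau-1)\|+C\int_I\||D|^\alpha w_t^\flat\|dt\le CY\tau^{\frac m2-1}.
\end{equation}

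\smallskip\noindent\emph{Step 3: subdivision of $I$.}
For $j\ge2$ put $\lambda=2^j$, $\theta=\tau/\lambda^2$, and
$$e_j=Y\lambda^{-\sigma}(1+\theta)^{-\frac\ell2},\qquad N_j=\big\lceil\lambda^{2m}(\theta+\theta^{-1})\big\rceil.$$
Both change by a bounded factor when $j$ changes by one. Moreover,
\begin{equation}\label{N}
1,\quad\theta,\quad\lambda\tau^{-\frac12},\quad\lambda^2\tau^{m-1}\quad\text{are all at most }N_j.
\end{equation}
By \eqref{Ya}, on $I$ we have
\begin{equation}\label{e}
\lambda\|\Delta_ju_t\|+\|\Delta_ju_{tt}\|+\min_{r\in\{r_0,\sigma\}}\lambda^{-r}|w|_r\le Ce_j.
\end{equation}
The time derivative of \eqref{tr} gives
$$(\p_t^2+\Omega(D)^2)\Delta_ju_t=F_j:=-\Lambda^{-2}\Delta_ju_{tt}-\Lambda^{-2}J\dv\Delta_j(aw_t).$$
Define
$$\Theta=\sup_{j\ge j_1}\frac{\|F_j\|_{L^1(I;L^2)}}{N_je_j}.$$
This is finite, because $F_j=0$ for $2^{j-1}>R$.

For $j\ge j_1$, divide $I$ into $N_j$ equal intervals $I'$. On each of them, Duhamel's formula expresses $\lambda^{-1}\Delta_jw_t$ and $\Delta_ju_{tt}$ as superpositions of waves $e^{\pm\ii t\Omega(D)}f$, cut off in time. The total $L^2$ size of these $f$ is at most $C(e_j+\|F_j\|_{L^1(I';L^2)})$. Summed over all $I'$, this is at most $C(1+\Theta)N_je_j$. As $|I'|\le\tau/N_j$, estimate \eqref{str} and Minkowski's inequality give
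\begin{equation}\label{S}
\begin{split}
\|(\lambda^{-1}\Delta_jw_t,\Delta_ju_{tt})\|_{L^1(I;L^\infty)}
&\le C(1+\Theta)\lambda^{\frac n2}\tau\Big(\frac{N_j}{\lambda\tau}\Big)^{\frac\kappa2}e_j\\
&\le C(1+\Theta)Y\lambda^{-1-\eta}\,\theta(1+\theta^{-2})^{\frac\kappa2}(1+\theta)^{-\frac\ell2}\\
&\le C(1+\Theta)Y\lambda^{-\eta}(\lambda^2+\tau)^{-\frac12}.
\end{split}
\end{equation}
The second line uses \eqref{m} and $N_j/(\lambda\tau)\le C\lambda^{2m-3}(1+\theta^{-2})$. The third uses $\theta(1+\theta^{-2})^{\kappa/2}\le1+\theta$ and $\ell\ge3$.

In the same way, \eqref{ls}, \eqref{flat} and \eqref{N} give
\begin{equation}\label{B1}
\begin{split}
\big\||w^\flat|\,\Delta_jw_t\big\|_{L^1(I;L^2)}&\le C\lambda\Big(\frac\tau{N_j}\Big)^{\frac12}Y\tau^{\frac m2-1}(1+\Theta)N_je_j\\
&\le CY(1+\Theta)N_je_j.
\end{split}
\end{equation}

\smallskip\noindent\emph{Step 4: the oscillating part.}
Solving \eqref{tr} for $P(D)u$ and using Bernstein's inequalities, we find for $j\ge j_1$
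$$\|\Delta_jw\|_{L^\infty}\le C\|\Delta_ju_{tt}\|_{L^\infty}+C\lambda^{-4}\|\Delta_jw_t\|_{L^\infty}+C\lambda^{\frac n2}\|\Delta_jg(w)\|.$$
Sum over $j$, using \eqref{g}, \eqref{bdd} and \eqref{S}. The result is
$$\|w^\sharp\|_{L^1(I;L^\infty)}\le CY(1+\Theta)\tau^{-\frac12}.$$
By \eqref{e} and \eqref{N}, it follows that
\begin{equation}\label{B2}
\big\||w^\sharp|\,\Delta_jw_t\big\|_{L^1(I;L^2)}\le CY(1+\Theta)\tau^{-\frac12}\lambda e_j\le CY(1+\Theta)N_je_j.
\end{equation}

\smallskip\noindent\emph{Step 5: conclusion.}
Write $aw_t=T_aw_t+(a-T_a)w_t$. By Lemma \ref{prod} and \eqref{e},
$$\|F_j\|\le C(\lambda^{-2}+\beta)e_j+C\sum_{|k-j|\le3}\big\||w|\,\Delta_kw_t\big\|.$$
The first term has integral at most $C(\theta+1)e_j\le CN_je_j$. The terms with $k\ge j_1$ are estimated by \eqref{B1} and \eqref{B2}. The three terms with $j_1-3\le k<j_1$ have integral at most $C\tau e_k\le CN_ke_k$. Hence
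$$\Theta\le C+CY(1+\Theta).$$
Since $Y\le\delta_1$, we conclude that $\Theta\le C$, uniformly in $\tau$ and $R$. Now \eqref{S} gives
$$\|\Delta_jw_t\|_{L^1(I;L^\infty)}\le CY\lambda^{-\eta/2}\tau^{-\eta/4}.$$
Summing over $j\ge j_1$ and dyadic $\tau$, and adding \eqref{bdd}, we obtain $\int_0^T\beta\,dt\le CY$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $u^R$ solve \eqref{tr}. The function $Z(T)+Y_q(T)$ is continuous, and it is at most $CE_q$ at $T=0$. By Proposition \ref{AP}, it remains at most $CE_q$ as long as it is at most $\delta_1$. Hence, if $\delta_0$ is small, $u^R$ exists globally and
\begin{equation}\label{unif}
Z(\infty)\le CE_q,\qquad Y_p(\infty)\le CE_p,
\end{equation}
uniformly in $R$. By \eqref{Ya} with $r=\sigma-l$ and \eqref{Yb}, $u^R$ satisfies \eqref{L1} and \eqref{decay}.

\smallskip\noindent\emph{Convergence and uniqueness.}
Let $R'>R$, with cutoff $J'$, and put
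$$y=u^{R'}-u^R,\qquad \bar a=\int_0^1g'(w^R+\theta\p_x^2y)\,d\theta.$$
Then
$$\Lambda^2y_{tt}+y_t+P(D)y+J'\dv(\bar a\,\p_x^2y)=-(J'-J)\dv g(w^R).$$
The energy $\cE=\|y_t\|_{H^1}^2+\langle P(D)y,y\rangle+\langle\bar a\,\p_x^2y,\p_x^2y\rangle$ is comparable to $\|y_t\|_{H^1}^2+\|\p_x^2y\|^2$. Since $\|(1-J)g(w^R)\|_{H^1}\le CR^{1-\sigma}$,
$$\cE'\le C\|\bar a_t\|_{L^\infty}\cE+CR^{1-\sigma}\cE^{1/2}.$$
Thus $(u^R,u_t^R)$ converges in $C^0([0,T];H^2\times H^1)$ for every $T$.

The same inequality, without the last term, gives uniqueness. Indeed, a second solution has small $\|\p_x^2u\|_{L^\infty}$ for a short time after any moment up to which it agrees with ours.

\smallskip\noindent\emph{Convergence in the top norm.}
Choose a nondecreasing function $\zeta$ such that $\zeta=1$ on $(0,16]$, $\zeta(x)\to\infty$, the function $x^{-1/2}\zeta(x)$ is nonincreasing, and
$$\zeta(|D|)(u_0,u_1)\in H^{s+1}\times H^s.$$
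Let $X^\zeta$ be the norm $X_\sigma$ of $\zeta(|D|)u^R$. By Lemma \ref{propag} with $l=0$ and $r=\sigma\pm1$, the block of $U$ between the $j$th and $k$th inhomogeneous dyadic pieces of $\cH^\sigma$ has norm at most $C2^{-|j-k|}$. By Schur's test, $U$ is bounded in the $\zeta$-weighted $\cH^\sigma$ norm.

The weight $\zeta\mu_{2\ell,\sigma}$ is admissible, so \eqref{f} and \eqref{ell} hold for $r=\sigma$ with $\zeta(|D|)$ inserted. Therefore
$$X^\zeta(t)\le C_0+C\int_0^t\beta\,(1+X^\zeta)\,dt'+C\delta_1(1+X^\zeta(t)).$$
Here $C_0$ depends on the weighted norm of the data but not on $R$, and $C$ depends on neither $\zeta$ nor $R$. For small $\delta_1$, Gronwall's inequality bounds $X^\zeta$ uniformly in $R$ and $t$.

The high-frequency tails of $(u^R,u_t^R)$ are therefore uniformly small, and the convergence holds in $C^0([0,T];H^{s+1}\times H^s)$. The limit solves \eqref{eq} and satisfies \eqref{L1} and \eqref{decay}. \qed

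\section{Asymptotic profile}

\begin{proof}[Proof of Theorem \ref{profile}]
Take $p=1$, so that $\rho=\frac n2$. By \eqref{unif}, the bounds \eqref{Ya} and \eqref{lownl} for $u^R$ pass to the limit.

On $|\xi|>16$, the contribution of $u$ is $O(E_1(1+t)^{-l/2})$ and that of $G_0(t+1)$ decays exponentially. On $|\xi|\le16$, estimate \eqref{lownl} gives the required bound for $u-\bar u$.

Near $\xi=0$, the coefficient of $e^{\lambda_+t}$ in $\hat{\bar u}$ is
$$\frac{\hat u_1-\lambda_-\hat u_0}{\lambda_+-\lambda_-}=M+O(\tilde E|\xi|).$$
With \eqref{exp} and \eqref{K}, this yields
$$\big|\p_t^i\big(\hat{\bar u}-Me^{-P(\xi)(t+1)}\big)\big|\le C\tilde E\big(|\xi|^{4i+1}e^{-c|\xi|^4t}+e^{-ct}\big)\qquad(|\xi|\le16).$$
Multiplying by $|\xi|^k$ and taking the $L^2$ norm completes the proof.
\end{proof}

\section{Lower bounds for the regularity}

\begin{proof}[Proof of Theorem \ref{lower} {\rm(i)}]
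Let $\psi\in C_0^\infty(-1,1)$ be nonnegative and nonzero. For large $\lambda$, take $u_1=0$ and $\hat u_0=\psi(\lambda^2(|\xi|-\lambda))$. The support of $\hat u_0$ has measure of order $\lambda^{n-3}$, and its derivatives of order $k$ are $O(\lambda^{2k})$. Hence
$$\|(1+\lambda^{-2}|x|)^nu_0\|\le C\lambda^{\frac{n-3}2},$$
and H\"older's inequality gives
$$E_q\le C\lambda^{\frac{n-3}2}\big(\lambda^{s+1}+\lambda^{2\rho_q}\big).$$
On the support, $\lambda_\pm=-\alpha\pm\ii\nu$ with $\alpha\sim\lambda^{-2}$ and $\nu\sim\lambda$, and $\nu$ differs from a constant $\nu_0$ by $O(\lambda^{-2})$. We have
$$\hat u_t=-\Omega^2\nu^{-1}e^{-\alpha t}\sin(\nu t)\,\hat u_0.$$
If $t\le c\lambda^2$ and $\sin(\nu_0t)\ge\frac12$, then $\sin(\nu t)\ge\frac14$ on the support. At such times $|\Delta u_t(0,t)|\ge c\lambda^n$. These times form a set of measure at least $c\lambda^2$, so
$$E_q^{-1}\int_0^\infty\|\p_x^2u_t\|_{L^\infty}dt\ge c\,\lambda^{\frac{n+7}2-\max\{s+1,\,2\rho_q\}}.$$
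The right-hand side tends to infinity with $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower} {\rm(ii)}]
Replacing $u$ by $-u$ if necessary, we assume $b''(0)>0$. Fix $\bar\delta>0$ such that $\gamma=\sqrt{b'}$ and $\gamma'$ are positive on $[-\bar\delta,\bar\delta]$. Choose $\psi\in C_0^\infty$ with $\max\psi''>\max(-\psi'')$, and let $0<\epsilon<\frac72-s$. Take
$$u_0=0,\qquad u_1=AN^{-1}\psi(Nx),\qquad A=N^{\epsilon-2}.$$
Then $E_1\le CN^{s-\frac72+\epsilon}\to0$ as $N\to\infty$.

Suppose that a global solution exists. The functions $w=u_{xx}$ and $y=u_{tx}$ are $C^1$, their first derivatives vanish at spatial infinity, and
$$w_t=y_x,\qquad y_t=b(w)_x+f,\qquad f=-\Lambda^{-2}(b(w)_x+y).$$
As long as $|w|\le\bar\delta$, the decrease of $\|u_t\|_{H^1}^2+2\int\phi(w)dx$ gives $\|(w,y)\|\le CAN^{-1/2}$. Since $\Lambda^{-2}$ has the kernel $\frac12e^{-|x|}$,
$$\|f\|_{L^\infty}\le CAN^{-\frac12},\qquad \|f_x\|_{L^\infty}\le C\|(w,y)\|_{L^\infty}.$$
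The Riemann invariants $r_\pm=y\pm\int_0^w\gamma$ satisfy $(\p_t\mp\gamma\p_x)r_\pm=f$. For any fixed $C_1$ and $t\le C_1/(AN)$, we thus have $|r_\pm|\le CA+CC_1N^{-3/2}$. For large $N$, the bound $|w|<\bar\delta$ therefore persists on this interval.

Along the respective characteristics, $q_\pm=\gamma^{1/2}\p_xr_\pm$ satisfy
$$\frac{dq_\pm}{dt}=\frac{\gamma'}{2\gamma^{3/2}}\,q_\pm^2+\gamma^{1/2}f_x.$$
This is Lax's computation \cite{La} with a source term; it holds for $C^1$ solutions because $f_x$ is continuous. The coefficient of $q_\pm^2$ is at least some $k_0>0$.

Let $m_1(t)$ and $m_2(t)$ be the suprema, over $x$ and both signs, of $q_\pm$ and of $-q_\pm$. Put $\Phi=\|\gamma^{1/2}f_x\|_{L^\infty}$. The functions $m_1,m_2$ are locally Lipschitz. Initially $m_1(0)=cAN>m_2(0)$, and while $m_1>0$ we have almost everywhere
$$m_1'\ge k_0m_1^2-\Phi,\qquad m_2'\le\Phi.$$
While $m_1>m_2$ and $m_1>\frac12m_1(0)$, the inequality $\|v\|_{L^\infty}^3\le C\|v\|^2\|v_x\|_{L^\infty}$ gives
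$$\frac\Phi{m_1^2}\le C(AN^{-\frac12})^{\frac23}(AN)^{-\frac53}=CN^{-\epsilon}\le\frac{k_0}2$$
for large $N$. Hence $m_1'\ge\frac{k_0}2m_1^2\ge m_2'$, so both conditions persist. It follows that $m_1$ becomes infinite no later than $t=2/(k_0m_1(0))$, which is of the form $C_1/(AN)$. This contradicts the regularity of $u$.
\end{proof}

\end{document}
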